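\documentclass[a4paper,oneside,reqno]{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm,mathtools,fullpage,hyperref}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\C}{\mathbb{C}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\M}{\overline{\mathcal{M}}}
\newcommand{\Lap}{\mathcal{L}}
\newcommand{\U}{\mathsf{U}}
\newcommand{\no}[1]{{:}#1{:}}
\DeclareMathOperator*{\Res}{Res}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Pf}{Pf}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}

\title{A short proof of the spin ELSV formula via Schur's Pfaffian}
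\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of the ELSV-type formula for spin Hurwitz numbers with completed cycles. It covers both the equivalence of this formula with topological recursion, due to Giacchetto--Kramer--Lewa\'nski, and the recursion itself, due to Alexandrov--Shadrin. The Hurwitz numbers are written as a residue of the connected part of Schur's Pfaffian, from which the poles of their generating functions and the loop equations can be read off. The spin Chiodo class then comes from one Gamma integral and the mean parity of a theta characteristic.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Counts of branched covers of $\P^1$ can be computed in three rather different ways: by characters, by topological recursion \cite{EO07}, and by integrals over the moduli space of curves. For simple ramification the last of these is the ELSV formula \cite{ELSV01}. Its extension to completed cycles, conjectured by Zvonkine, was established in \cite{SSZ15,DKPS23}.

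\smallskip

Spin Hurwitz numbers \cite{EOP08} weight each cover with odd ramification by the parity of a theta characteristic. Giacchetto--Kramer--Lewa\'nski \cite{GKL21} proposed a spectral curve for the single spin Hurwitz numbers $h_{g;\mu}$ with $(r+1)$-completed cycles, where $r=2s$ is a positive even integer. Their main theorem makes this proposal equivalent to an ELSV-type formula. Alexandrov--Shadrin \cite{AS23} proved the proposal, and with it the formula. Here we prove both statements, without using results of either paper.

\subsubsection*{Results concerning topological recursion}

Let $\omega_{g,n}$ be the correlators of the spectral curve
\begin{equation}\label{eq:curve}
x=\log z-z^r,\qquad y=z,\qquad
B(z_1,z_2)=\frac12\left(\frac1{(z_1-z_2)^2}+\frac1{(z_1+z_2)^2}\right)dz_1dz_2,
\end{equation}
and put $X=e^x=ze^{-z^r}$.

\begin{theorem}[Conjectured in \cite{GKL21}, first proved in \cite{AS23}]\label{thm:TR}
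For all $g\ge0$ and $n\ge1$, the expansion of $\omega_{g,n}$ at the origin is
\begin{equation}\label{eq:main:TR}
\omega_{g,n}-\delta_{g,0}\delta_{n,2}\,B(X_1,X_2)
=\sum_{\mu_1,\dots,\mu_n>0\ \mathrm{odd}}h_{g;\mu}\prod_{i=1}^n d\bigl(X_i^{\mu_i}\bigr).
\end{equation}
\end{theorem}

\subsubsection*{Results concerning moduli spaces of curves}

Write $\mu_i=r[\mu_i]+r-c_i$ with $0<c_i<r$, and put $b=(2g-2+n+|\mu|)/r$. Let $C^\vartheta_g(c_1,\dots,c_n)$ be the Chiodo class twisted by the Witten $2$-spin class (Definition~\ref{def:Chiodo}).

\begin{theorem}[\cite{GKL21}, together with \cite{AS23}]\label{thm:ELSV}
For $2g-2+n>0$, equation \eqref{eq:main:TR} is equivalent to
\begin{equation}\label{eq:main:ELSV}
h_{g;\mu}=r^{2g-2+n+b}\prod_{i=1}^n\frac{(\mu_i/r)^{[\mu_i]}}{[\mu_i]!}
\int_{\M_{g,n}}\frac{C^\vartheta_g(c_1,\dots,c_n)}{\prod_{i=1}^n\bigl(1-\frac{\mu_i}r\psi_i\bigr)}
\end{equation}
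for all odd $\mu_1,\dots,\mu_n>0$, both sides being zero if $b\notin\Z$. In particular, \eqref{eq:main:ELSV} holds.
\end{theorem}

\begin{remark}
This is the form given in \cite[section~9.2]{GKL21}, where the labels are $(c_i-1)/2$. The version with an extra factor $2^{1-g}$ is the same formula for the cohomological field theory $2^{g-1}C_g^\vartheta$.
\end{remark}

\subsection{Relation to earlier work}

The larger saving is in Theorem~\ref{thm:TR}. The proof in \cite[sections~4--7]{AS23}, modelled on \cite{BDKS24}, develops a general calculus for the correlators of hypergeometric BKP tau-functions. It applies to more families than ours, and has recently been reviewed and extended in \cite[appendix~C]{ABDKS26}. We replace that calculus by one residue formula, Proposition~\ref{prop:residue}, which follows from partial fractions, a telescoping sum and Wick's theorem. The same formula gives both loop equations, and a degree count in it excludes poles at infinity. Neither $x$--$y$ duality nor formal Gaussian integrals are needed.

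\smallskip

Several ingredients have precedents. Reading loop equations off expressions of the form $\sum_j(d/dx)^jf_j$, with the quadratic equation coming from a second fermion bilinear, is the method of \cite{BDKS24,AS23}. The step from loop equations to the recursion is from \cite{BEO15,BS17}. Sums over cycles with arguments $z\pm\hbar\mu/2$ appear in the non-spin setting in \cite{Hoc23,ABDKS23}, and sums over cycles in BKP affine coordinates appear in \cite{WY22}. For $n=1$ our residue is a relative of Frobenius' formula for a character on one cycle.

\smallskip

For the equivalence in Theorem~\ref{thm:ELSV} we keep the plan of \cite{GKL21}: discard half of the ramification points and compare two sums over stable graphs. We carry it out without a theory of equivariant spectral curves, the Givental action, a change of basis, or a count of degrees of spin strata. The Gamma integral is that of \cite{SSZ15,LPSZ17,GKL21}, the factorisation \eqref{eq:DB} is in the spirit of \cite[appendix~B]{Eyn14}, and the sign cancellation in Lemma~\ref{lem:mean} is due to Cornalba \cite[section~6]{Cor89}.

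\subsection*{Outline of the paper}

Sections~\ref{sec:TR} and~\ref{sec:Hurwitz} contain background. Section~\ref{sec:curve} proves Theorem~\ref{thm:TR}. Section~\ref{sec:ELSV}, which does not depend on it, proves the equivalence. Apart from classical facts we quote four general results, all of which the earlier proof also uses: Eynard's graph sum, Gunningham's formula, the boson-fermion correspondence, and Chiodo's formula.

\subsection*{Notation}

We write $\mathrm B_m$ for the Bernoulli polynomials, and $D=\frac d{dx}=\frac z{1-rz^r}\frac d{dz}$. On one-forms, $D\varpi\coloneqq d(\varpi/dx)$. Since $dX/X=(1-rz^r)\,dz/z$, the Laurent expansion in $X$ at the origin reads
\begin{equation}\label{eq:Lagrange}
D^j\frac{f(z)}{1-rz^r}=\sum_{\mu\in\Z}X^\mu\Res_{z=0}\,\mu^jf(z)\,\frac{dz}{z\,X(z)^\mu}.
\end{equation}

\section{Topological recursion and intersection numbers}\label{sec:TR}

\subsection{Topological recursion}

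The zeros of $dx$ are $a_j=r^{-1/r}e^{2\pi\mathrm ij/r}$ for $0\le j<r$. Near each of them, let $\sigma$ be the involution preserving $x$. Set $\omega_{0,1}=y\,dx$, $\omega_{0,2}=B$ and $I=\{2,\dots,n\}$. For $2g-2+n>0$ define
\begin{equation}\label{eq:TR}
\begin{split}
\omega_{g,n}(z_1,z_I)=\sum_j\Res_{z=a_j}
\frac{\frac12\int_{\sigma z}^zB(z_1,\cdot)}{(y(z)-y(\sigma z))\,dx(z)}
\biggl(&\omega_{g-1,n+1}(z,\sigma z,z_I)\\
&+\sum^{\text{no }(0,1)}_{\substack{g_1+g_2=g\\I_1\sqcup I_2=I}}
\omega_{g_1,1+|I_1|}(z,z_{I_1})\,\omega_{g_2,1+|I_2|}(\sigma z,z_{I_2})\biggr).
\end{split}
\end{equation}
Let $\hat\omega_{g,n}$ be defined in the same way, but with $\hat B=2B$ in place of $B$ and with $0\le j<s$ only.

\begin{lemma}\label{lem:half}
We have $\hat\omega_{g,n}=2^{g-1+n}\omega_{g,n}$.
\end{lemma}

\begin{proof}
Under $z\mapsto-z$ the form $dx$ is even, while $y$ and $B$ are odd. By induction each $\omega_{g,n}$ is odd in each argument, so the integrand in \eqref{eq:TR} is even. Hence the residues at $a_j$ and $a_{j+s}=-a_j$ agree, and we may halve the sum if we put $\hat B$ in the kernel. The rescaling multiplies every term of the bracket by $2^{g-1+n}$.
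\end{proof}

\subsection{The sum over stable graphs}

Choose a coordinate $\zeta$ near $a_j$ with $x=x(a_j)-\zeta^2/2r$. The formal Laplace transform $\Lap_j^u$ of a one-form at $a_j$ is defined by $\zeta^{2k}d\zeta\mapsto(2k-1)!!\,u^k$ and $\zeta^{2k+1}d\zeta\mapsto0$, for $k\in\Z$. On holomorphic forms it is the asymptotic expansion of $(2\pi u)^{-1/2}\int e^{-\zeta^2/2u}\varpi$. A check on monomials gives
\begin{equation}\label{eq:parts}
\Lap_j^u[D\varpi]=-\frac ru\,\Lap_j^u[\varpi],\qquad \Lap_j^u\bigl[d(1/\zeta)\bigr]=\frac1u.
\end{equation}
On small discs around $a_0,\dots,a_{s-1}$ the only pole of $\hat B$ is the diagonal, with biresidue $1$. These discs therefore form a local spectral curve in the usual sense. For such a curve, put
\begin{gather*}
\Lap_j^u[dy]=t_j\exp\Bigl(-\sum_{m\ge1}\tau_{j,m}u^m\Bigr),\qquad
\Lambda_j(z,u)=\Lap_j^u\bigl[\hat B(z,\cdot)\bigr],\\
E_{ij}(u,v)=(\Lap_i^u\otimes\Lap_j^v)\Bigl[\hat B-\delta_{ij}\frac{d\zeta_1d\zeta_2}{(\zeta_1-\zeta_2)^2}\Bigr].
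\end{gather*}

\begin{theorem}[{\cite[theorem~4.1]{Eyn14}, \cite[section~3]{DOSS14}}]\label{thm:Eynard}
The stable correlators of a local spectral curve are
\[
\hat\omega_{g,n}=\sum_{\Gamma,\,j}\frac1{|\Aut\Gamma|}\int_{\M_\Gamma}
\prod_v\Bigl(\frac r{t_{j(v)}}\Bigr)^{\chi(v)}e^{\sum_m\tau_{j(v),m}\kappa_m(v)}
\prod_{(h,h')}E_{j(h)j(h')}(\psi_h,\psi_{h'})\prod_{i=1}^n\Lambda_{j(i)}(z_i,\psi_i).
\]
Here $\Gamma$ is a stable graph of type $(g,n)$ with vertices $v$ and edges $(h,h')$, and $\chi(v)=2g(v)-2+n(v)$. The map $j$ assigns a ramification point to each vertex, and thereby to the half-edges and leaves at that vertex.
\end{theorem}

The references take $x=x(a_j)+\zeta^2$. We have rescaled the coordinate, keeping the conventions of \cite{DOSS14}.

\section{Preliminaries on spin Hurwitz numbers}\label{sec:Hurwitz}

\subsection{The character formula}

A cover $f\colon C\to\P^1$ whose profiles are odd partitions carries the theta characteristic $\vartheta=f^*\mathcal O(-1)\otimes\mathcal O(\frac12R_f)$, where $R_f$ is the ramification divisor. It is counted with weight $(-1)^{h^0(\vartheta)}/|\Aut f|$. For an odd partition $\mu$ of $d$, expand the power sum in Schur $P$-functions as $p_\mu=\sum_\lambda\eta^\lambda_\mu P_\lambda$, over strict partitions $\lambda$ of $d$. By Gunningham's formula \cite{Gun16}, the count of possibly disconnected covers with profiles $\mu^1,\dots,\mu^k$ is
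\[
\sum_\lambda2^{d-\ell(\lambda)}\Bigl(\frac{\eta^\lambda_{1^d}}{d!}\Bigr)^2\prod_{j=1}^k\mathbf f_{\mu^j}(\lambda),
\qquad
\mathbf f_\mu(\lambda)=\frac{2^{(\ell(\mu)-d)/2}\,d!}{|\Aut\mu|\prod_i\mu_i}\,\frac{\eta^\lambda_\mu}{\eta^\lambda_{1^d}}.
\]
The completed $(r+1)$-cycle is the combination of profiles with $\mathbf f=2^{-r/2}p_{r+1}(\lambda)/(r+1)$. Take one profile $\mu$ of length $n$ and $b$ completed cycles, with $rb=2g-2+n+d$, and multiply by $|\Aut\mu|/b!$. This gives
\begin{equation}\label{eq:character}
h^\bullet_{g;\mu}=\frac{2^{1-g}}{b!\,d!\,\prod_i\mu_i}\sum_\lambda2^{-\ell(\lambda)}\,\eta^\lambda_{1^d}\,\eta^\lambda_\mu
\Bigl(\frac{p_{r+1}(\lambda)}{r+1}\Bigr)^b,
\end{equation}
which is the normalisation of the character formula in \cite[section~4]{GKL21}. As usual for completed cycles, the connected numbers $h_{g;\mu}$ are obtained by inclusion-exclusion over the parts of $\mu$.

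\subsection{Operator formalism}

Neutral fermions $\varphi_k$, $k\in\Z$, satisfy $\{\varphi_k,\varphi_l\}=(-1)^k\delta_{k+l,0}$, and $\varphi_k|0\rangle=0$ for $k<0$. The Fock space, taken over $\C(\!(\hbar)\!)$, has the basis $\varphi_{\lambda_1}\cdots\varphi_{\lambda_m}|0\rangle$ with $\lambda_1>\dots>\lambda_m\ge0$. Normalising those with $m$ even gives orthonormal vectors $v_\lambda$, indexed by strict partitions. The non-zero contractions are $\langle\varphi_0\varphi_0\rangle=\frac12$ and $\langle\varphi_{-k}\varphi_k\rangle=(-1)^k$ for $k>0$, and $\no{\varphi_k\varphi_l}=\varphi_k\varphi_l-\langle\varphi_k\varphi_l\rangle$. For $\nu\in\{0,1\}$ put
\[
J^{(\nu)}_\mu=\sum_{\alpha+\beta=\mu}(-1)^\beta(\alpha-\beta)^\nu\,\no{\varphi_\alpha\varphi_\beta},
\qquad J^{(\nu)}(X)=\sum_{\mu\in\Z}J^{(\nu)}_\mu X^\mu,\qquad J=J^{(0)}.
\]
Then $J_\mu=0$ for even $\mu$. For odd $\mu$ the adjoint of $J_\mu$ is $J_{-\mu}$, and we have $[J_\mu,\varphi_k]=2\varphi_{k+\mu}$ and $[J_{-\mu},J_{\mu'}]=2\mu\delta_{\mu,\mu'}$. With $\varphi(X)=\sum_k\varphi_kX^k$, the boson-fermion correspondence \cite{DJKM82,You89} states that
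\begin{align*}
J_{\mu_1}\cdots J_{\mu_n}|0\rangle&=2^n\sum_\lambda2^{-\ell(\lambda)/2}\eta^\lambda_\mu\,v_\lambda\qquad(\mu_i>0\text{ odd}),\\
\varphi(X)\varphi(-Y)&=\frac12\,\frac{X+Y}{X-Y}\;\no{\exp\Bigl(\sum_{\mu\text{ odd}}J_\mu\frac{X^\mu-Y^\mu}\mu\Bigr)},
\end{align*}
where bosonic normal ordering moves the $J_\mu$ with $\mu<0$ to the right. Substitute $(Xe^{u/2},Xe^{-u/2})$ for $(X,Y)$. The coefficient of $u$ gives
\begin{equation}\label{eq:Sugawara}
J^{(1)}(X)=\no{J(X)^2}.
\end{equation}

Let $T(k)=\hbar^rk^{r+1}/(r+1)$, let $\mathcal T$ multiply each basis vector by $\sum_iT(\lambda_i)$, and put $G=e^{J_{-1}/2\hbar}e^{\mathcal T}$. Then $G|0\rangle=|0\rangle$ and, because $T$ is odd,
\begin{equation}\label{eq:conj}
G\varphi_\alpha G^{-1}=e^{T(\alpha)}\sum_{k\le\alpha}\frac{\hbar^{k-\alpha}}{(\alpha-k)!}\,\varphi_k.
\end{equation}

\begin{definition}
The connected correlators $\langle O_1,\dots,O_n\rangle^\circ$ are defined by writing $\langle0|GO_1\cdots O_n|0\rangle$ as the sum, over set partitions of $\{1,\dots,n\}$, of the product of the connected correlators of the blocks. The order within each block is kept. Define $W_{g,n}$ by
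\[
\langle J(X_1),\dots,J(X_n)\rangle^\circ=\sum_g\hbar^{2g-2+n}\,W_{g,n}.
\]
\end{definition}

For odd $\mu_i>0$, equation \eqref{eq:character} says that $\langle0|GJ_{\mu_1}\cdots J_{\mu_n}|0\rangle=\sum_g\hbar^{2g-2+n}2^{g-1+n}h^\bullet_{g;\mu}\prod_i\mu_i$. Commuting negative modes to the right produces only scalar two-point contractions. Therefore
\begin{equation}\label{eq:W}
W_{g,n}=2^{g-1+n}\sum_{\mu_i>0\text{ odd}}h_{g;\mu}\prod_{i=1}^n\mu_iX_i^{\mu_i}+\delta_{g,0}\delta_{n,2}\,S(X_1,X_2),
\end{equation}
where $S(X_1,X_2)=\sum_{m>0\text{ odd}}2m(X_2/X_1)^m=\hat B(X_1,X_2)/dx_1dx_2$. By Lemma~\ref{lem:half}, Theorem~\ref{thm:TR} amounts to $W_{g,n}\prod_idx_i=\hat\omega_{g,n}$.

\section{The spectral curve for spin Hurwitz numbers}\label{sec:curve}

In this section every expression is first expanded in $\hbar$. The symbol $\Res$ stands for $(2\pi\mathrm i)^{-n}$ times the integral of each coefficient over a torus $1\gg|z_1|\gg\dots\gg|z_n|$.

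\subsection{A residue formula}

Put $z^\pm=\frac{\hbar\mu}2\pm z$. Define $(t)_k$ for all $k\in\Z$ by $(t)_0=1$ and $(t)_{k+1}=(t-k\hbar)(t)_k$. For $\mu\in\Z$ set
\[
\Pi(\mu,z)=\frac1{(z^+)_{\mu+1}}\exp\frac{(z^+)^{r+1}+(z^-)^{r+1}}{(r+1)\hbar}.
\]
Expand $\log\Pi$ in $\hbar$, using the binomial theorem in the exponent and Bernoulli's formula for power sums in the denominator. We obtain
\begin{equation}\label{eq:A}
\Pi(\mu,z)=\frac{A(\mu,z)}{z\,X(z)^\mu},\qquad
\log A=\sum_{k\ge1}\frac{(\hbar/z)^{2k}}{2k+1}\left(\binom r{2k}\frac{\mu^{2k+1}z^r}{4^k}+\frac{\mathrm B_{2k+1}(1+\frac\mu2)}k\right).
\end{equation}
The coefficients of $\log A$ are polynomials in $\mu$, and they are divisible by $\mu$ because $\mathrm B_{2k+1}(1)=0$.

\begin{definition}
Let $Q(t,t')=\frac12\frac{t-t'}{t+t'}$ and $(t_1,\dots,t_{2n})=(z_1^+,z_1^-,\dots,z_n^+,z_n^-)$, where $z_i^\pm=\frac{\hbar\mu_i}2\pm z_i$. The Pfaffian $\Pf Q(t_p,t_q)$ is a signed sum over pairings of the $t_p$. Let $K_n$ be the sum over the \emph{connected} pairings, those which join the couples $\{z_i^+,z_i^-\}$ into a single cycle.
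\end{definition}

Thus $K_1=z/\hbar\mu$. For $n\ge2$ no couple is paired with itself. Hence each $\hbar$-coefficient of $K_n$ is polynomial in the $\mu_i$ and rational in the $z_i$, has poles only at $z_i=\pm z_j$, and is bounded as any one $z_i\to\infty$.

\begin{lemma}\label{lem:Schur}
We have $K_n=O(\hbar^{n-2})$ and $K_2|_{\hbar=0}=\frac{z_1z_2}{(z_1-z_2)^2}+\frac{z_1z_2}{(z_1+z_2)^2}$.
\end{lemma}

\begin{proof}
By Schur's identity \cite[section~III.8]{Mac95} the Pfaffian equals $2^{-n}\prod_{p<q}\frac{t_p-t_q}{t_p+t_q}=\prod_i\frac{z_i}{\hbar\mu_i}\prod_{i<j}(1+\varepsilon_{ij})$, where
\[
1+\varepsilon_{ij}=\prod_\pm\frac{(z_i\pm z_j)^2-\hbar^2(\mu_i-\mu_j)^2/4}{(z_i\pm z_j)^2-\hbar^2(\mu_i+\mu_j)^2/4}
=1+\sum_\pm\frac{\hbar^2\mu_i\mu_j}{(z_i\pm z_j)^2}+O(\hbar^4).
\]
Its connected part retains the products of the $\varepsilon_{ij}$ over connected graphs, and these have at least $n-1$ edges.
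\end{proof}

\begin{proposition}\label{prop:residue}
Let $\nu\in\{0,1\}$ and $\mu_1,\dots,\mu_n\in\Z$, with $\mu_1\ne0$ if $n=1$. Then
\begin{equation}\label{eq:residue}
\bigl\langle J^{(\nu)}_{\mu_1},J_{\mu_2},\dots,J_{\mu_n}\bigr\rangle^\circ
=\Res\,\Bigl(\frac{2z_1}\hbar\Bigr)^\nu K_n\prod_{i=1}^n\Pi(\mu_i,z_i)\,dz_i.
\end{equation}
\end{proposition}

\begin{proof}
We use two identities. First, for $k,l,\mu\in\Z$ and any polynomial $f$,
\begin{equation}\label{eq:fractions}
\Res f\Bigl(\frac{2z}\hbar\Bigr)\Pi(\mu,z)\,(z^+)_k(z^-)_l\,dz
=\sum_{\substack{\alpha+\beta=\mu\\\alpha\ge k,\ \beta\ge l}}(-1)^\beta f(\alpha-\beta)\,
\frac{e^{T(\alpha)+T(\beta)}\,\hbar^{k+l-\mu}}{(\alpha-k)!\,(\beta-l)!}.
\end{equation}
Indeed, $z^-=\mu\hbar-z^+$, so the ratio $(z^+)_k(z^-)_l/(z^+)_{\mu+1}$ equals $(-1)^l/\prod_{\alpha=k}^{\mu-l}(z^+-\alpha\hbar)$ if $k+l\le\mu$, and is a polynomial otherwise. Its poles tend to $0$ with $\hbar$, and their residues are the terms on the right.

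Second,
\begin{equation}\label{eq:telescope}
\sum_{k,l}\langle\varphi_k\varphi_l\rangle\,(t)_k(t')_l=Q(t,t').
\end{equation}
The left side is $-\frac12+\sum_{m\ge0}\rho_m$ with $\rho_m=(-1)^m(t)_{-m}(t')_m$. The sum telescopes to $t/(t+t')$, because
\[
(t+t')\rho_m=(t+m\hbar)\rho_m-(t+(m+1)\hbar)\rho_{m+1}.
\]
We need \eqref{eq:telescope} in two cases. If $(t,t')=(\alpha\hbar,\beta\hbar)$ with integers $\alpha,\beta\ge0$, not both zero, the sum is finite. If $t=z_i^\pm$ and $t'=z_j^\pm$ with $i<j$ and any signs, each $\hbar$-coefficient of $\rho_m$ is $(\pm z_j/z_i)^m$ times a polynomial in $m$, $1/z_i$, $1/z_j$. The sum then converges absolutely and uniformly on the torus.

\smallskip

Let $n\ge2$. By \eqref{eq:conj}, the operator $GJ^{(\nu)}_\mu G^{-1}$ is a scalar plus $\sum_{k,l}\gamma_{kl}\,\no{\varphi_k\varphi_l}$, where $\gamma_{kl}$ is the right side of \eqref{eq:fractions} for $f(t)=t^\nu$. This sum is finite on each vector, as $\gamma_{kl}=0$ for $k+l>\mu$. Since $G$ fixes the vacuum, we must compute the connected vacuum expectation of these conjugated operators, and the scalars do not contribute to it. Wick's theorem gives a signed sum over connected pairings. Write each $\gamma_{kl}$ as a residue by \eqref{eq:fractions}, and sum over the indices under the integral. By \eqref{eq:telescope} each contraction becomes a factor $Q$, which gives \eqref{eq:residue}.

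Let $n=1$. Only the terms of $J^{(\nu)}_\mu$ with $\alpha,\beta\ge0$ act non-trivially on the vacuum. For these, \eqref{eq:conj} and \eqref{eq:telescope} give
\[
\langle0|G\varphi_\alpha\varphi_\beta|0\rangle=\frac{e^{T(\alpha)+T(\beta)}}{\hbar^\mu\,\alpha!\,\beta!}\cdot\frac{\alpha-\beta}{2\mu}.
\]
Now apply \eqref{eq:fractions} with $k=l=0$ and $f(t)=t^{\nu+1}/2\mu$.
\end{proof}

\begin{example}
For $n=1$, $\nu=0$ and $\mu=rb-1$, the coefficient of $\hbar$ in \eqref{eq:residue} is
\[
2\mu\,h_{1;\mu}=\tfrac1{24}[z^{rb}]\,e^{\mu z^r}\bigl(r(r-1)\mu^2z^r+(\mu+1)(\mu+2)\bigr).
\]
So $h_{1;\mu}=\frac{r(r\mu+2)\mu^{b-1}}{48\,(b-1)!}$, in agreement with \cite[section~7]{GKL21}.
\end{example}

Let $\U$ be the linear operation
\[
\U\bigl[\mu_1^{j_1}\cdots\mu_n^{j_n}f(z_1,\dots,z_n)\bigr]=D_1^{j_1}\cdots D_n^{j_n}\frac{f}{\prod_i(1-rz_i^r)}.
\]

\begin{corollary}\label{cor:closed}
As Laurent series in $1\gg|X_1|\gg\dots\gg|X_n|$,
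\begin{align*}
\bigl\langle J^{(\nu)}(X_1),J(X_2),\dots,J(X_n)\bigr\rangle^\circ&=\U\Bigl[(2z_1/\hbar)^\nu K_n\prod_iA(\mu_i,z_i)\Bigr]\qquad(n\ge2),\\
\bigl\langle J^{(\nu)}(X)\bigr\rangle^\circ&=(z/\hbar)^{\nu+1}+\U\bigl[(2z/\hbar)^\nu K_1(A-1)\bigr]+\mathrm{const},
\end{align*}
where the constant vanishes for $\nu=0$. In particular $W_{g,n}=0$ for $g<0$, $W_{0,1}=z$, and $W_{0,2}\,dx_1dx_2=\hat B$.
\end{corollary}

\begin{proof}
Apply \eqref{eq:A} and \eqref{eq:Lagrange} to \eqref{eq:residue}. For $n=1$, split $K_1A=K_1+K_1(A-1)$. The second part is polynomial in $\mu$ at each order. The first part contributes $\frac1\mu\Res X^{-\mu}\,d(z/\hbar)^{\nu+1}$, which is the coefficient of $X^\mu$ in $(z/\hbar)^{\nu+1}$. The constant accounts for $\mu=0$, and for $\nu=0$ it vanishes because all other terms are odd. The last assertions follow from Lemma~\ref{lem:Schur}.
\end{proof}

\subsection{Poles and loop equations}

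\begin{proposition}\label{prop:poles}
For $2g-2+n>0$, the form $W_{g,n}\prod_idx_i$ is rational, symmetric and odd in each argument. Its only poles are at $z_i=a_j$, $0\le j<r$.
\end{proposition}

\begin{proof}
By Corollary~\ref{cor:closed}, $W_{g,n}$ is rational, and its other finite poles can only lie on the hyperplanes $z_i=0$ and $z_i=\pm z_j$. By \eqref{eq:W} its Laurent expansion is a symmetric power series, odd in each $X_i$. So $W_{g,n}$ is holomorphic at the origin. All those hyperplanes pass through the origin, hence none of them is a pole. Oddness also cancels the pole of $dx_i$ at $z_i=0$.

At $z=\infty$ the operator $D$ lowers the degree of a rational function by at least $r$. Accordingly, give $\mu$ degree $-r$ and $z$ degree $1$. By \eqref{eq:A} each monomial of $\log A$ is $\mu$ times a monomial of degree at most $-2$. Thus $A$, $K_1(A-1)$ and $K_n$ for $n\ge2$ all have degree at most $0$ in each pair $(\mu_i,z_i)$, and so $W_{g,n}=O(z_i^{-r})$. As $W_{g,n}$ is odd and $r$ is even, it is $O(z_i^{-r-1})$. Hence $W_{g,n}\,dx_i=O(z_i^{-2})\,dz_i$ is regular at infinity.
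\end{proof}

Fix $(g,n)$ with $2g-2+n>0$, generic $z_I=(z_2,\dots,z_n)$, and a ramification point $a$. Put
\[
P(z,z')=W_{g-1,n+1}(z,z',z_I)+\sum_{\substack{g_1+g_2=g\\I_1\sqcup I_2=I}}W_{g_1,1+|I_1|}(z,z_{I_1})\,W_{g_2,1+|I_2|}(z',z_{I_2}),
\]
where the terms with $W_{0,1}$ are now included.

\begin{proposition}[Loop equations]\label{prop:loop}
The functions $W_{g,n}(z,z_I)+W_{g,n}(\sigma z,z_I)$ and $P(z,\sigma z)$ are holomorphic at $z=a$.
\end{proposition}

\begin{proof}
Let $\Xi$ be the space of germs $f$ at $a$ for which $(1+\sigma)f=f(z)+f(\sigma z)$ is holomorphic. It contains the germs with at most a simple pole. It is stable under $D$, since an invariant holomorphic germ is a holomorphic function of $x$. So every $\hbar$-coefficient in Corollary~\ref{cor:closed} lies in $\Xi$ as a function of $z_1$. For $\nu=0$ this is the first claim, and it holds for the unstable $W$'s too.

For $\nu=1$ we use \eqref{eq:Sugawara}, the relation $\no{J(X)J(X')}=J(X)J(X')-S(X,X')$, and the identity
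\[
\langle OO',O_I\rangle^\circ=\langle O,O',O_I\rangle^\circ+\sum_{I_1\sqcup I_2=I}\langle O,O_{I_1}\rangle^\circ\langle O',O_{I_2}\rangle^\circ,
\]
which records whether $O$ and $O'$ lie in the same block. With $\delta=\delta_{g,1}\delta_{n,1}$, they show that the coefficient of $\hbar^{2g-3+n}$ is $[P-\delta S]_{z'=z}$. This germ therefore lies in $\Xi$. Now $P$ is symmetric and $S$ depends only on $x,x'$, so, with $\sigma'$ acting on $z'$,
\[
2P(z,\sigma z)=\bigl[(1+\sigma)(1+\sigma')P-2\delta S\bigr]_{z'=z}-(1+\sigma)[P-\delta S]_{z'=z}.
\]
We have just seen that the last term is holomorphic. Every summand of $P$ other than $W_{0,2}(z,z')$ has poles only along $z=a$ and $z'=a$, and by the first claim the symmetrisations remove them. The summand $W_{0,2}(z,z')$ occurs exactly when $\delta=1$. Its symmetrisation is $2/(x-x')^2$ plus a holomorphic function, and so is $2S$.
\end{proof}

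\begin{proof}[Proof of Theorem~\ref{thm:TR}]
The unstable cases are in Corollary~\ref{cor:closed}. It remains to show that the forms $W_{g,n}\prod_idx_i$ obey the recursion defining $\hat\omega_{g,n}$. Write $W(z)=W_{g,n}(z,z_I)$ and $\varpi=W\,dx$. Let $P'$ be $P(z,\sigma z)$ without its two terms containing $W_{0,1}$, so that $P'$ is the bracket of \eqref{eq:TR} with the differentials stripped. Then
\[
P'=(z-\sigma z)W(z)+P(z,\sigma z)-z\bigl(W(z)+W(\sigma z)\bigr).
\]
By Proposition~\ref{prop:loop}, the form $P'dx/(z-\sigma z)$ differs from $\varpi$ by a holomorphic form. Moreover $\varpi+\sigma^*\varpi$ is holomorphic, and in particular $\varpi$ has no residue. So the point $a$ contributes
\[
\Res_{z=a}\;\varpi(z)\cdot\frac12\int_{\sigma z}^z\hat B(z_1,\cdot)
=\Res_{z=a}\;\varpi(z)\int_a^z\hat B(z_1,\cdot)
=\varpi_a(z_1)-\varpi_a(-z_1),
\]
where $\varpi_a$ is the principal part of $\varpi$ at $a$. As $\varpi$ is odd, this is $\varpi_a(z_1)+\varpi_{-a}(z_1)$. The sum over $a_0,\dots,a_{s-1}$ is the sum of all principal parts, which is $\varpi(z_1)$ by Proposition~\ref{prop:poles}.
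\end{proof}

\section{The ELSV-type formula}\label{sec:ELSV}

\subsection{The spin Chiodo class}

Let $0<c_1,\dots,c_n<r$ be odd with $\sum_ic_i\equiv2g-2+n\pmod r$. Consider the moduli stack of $r$-th roots $L$ of $\omega_{\log}(-\sum_ic_ix_i)$ on stable twisted curves \cite{Chi08}, with universal curve $\pi$ and forgetful map $\epsilon$ to $\M_{g,n}$. The bundle $\vartheta=L^s\bigl(\sum_i\frac{c_i-1}2x_i\bigr)$ is a theta characteristic. The sign $(-1)^{h^0(\vartheta)}$ is locally constant \cite{Mum71,Cor89}, and it is the Witten $2$-spin class \cite{JKV01}.

\begin{definition}[\cite{GKL21}]\label{def:Chiodo}
The \emph{spin Chiodo class} is $C^\vartheta_g(c_1,\dots,c_n)=\epsilon_*\bigl((-1)^{h^0(\vartheta)}\,c(-R^\bullet\pi_*L)\bigr)$. It is zero if the congruence fails.
\end{definition}

A \emph{weighting} of a stable graph $\Gamma$ is a map $w$ from its half-edges to $\{0,\dots,r-1\}$ which equals $c_i$ on the $i$-th leaf and satisfies, modulo $r$, the conditions $w(h)+w(h')\equiv0$ on each edge and $\sum_{h\in v}w(h)\equiv\chi(v)$ at each vertex. Put
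\begin{gather*}
R_c(u)=\exp\sum_{m\ge1}\frac{(-1)^{m+1}\mathrm B_{m+1}(c/r)}{m(m+1)}u^m,\qquad \sum_{m\ge1}\tau_mu^m=-\log R_1(u),\\
\Phi_{\Gamma,w}=\prod_ve^{\sum_m\tau_m\kappa_m(v)}\prod_{(h,h')}\frac{1-R_{w(h)}(\psi_h)R_{r-w(h)}(\psi_{h'})}{\psi_h+\psi_{h'}}\prod_{i=1}^nR_{c_i}(\psi_i).
\end{gather*}

\begin{theorem}[{\cite{Chi08}, \cite[proposition~4 and corollary~4]{JPPZ17}}]\label{thm:Chiodo}
The class $c(-R^\bullet\pi_*L)$ is a sum over pairs $(\Gamma,w)$. The term of $(\Gamma,w)$ is a multiple of the pullback of $\Phi_{\Gamma,w}$ to the stratum of roots of type $(\Gamma,w)$, pushed forward from that stratum. Its image under $\epsilon_*$ is $\frac{r^{2g-1-h^1(\Gamma)}}{|\Aut\Gamma|}\iota_{\Gamma*}\Phi_{\Gamma,w}$, where $\iota_\Gamma$ is the gluing map.
\end{theorem}

All roots on a fixed twisted curve have the same automorphism group. Inserting the sign therefore multiplies each term by the mean of $(-1)^{h^0(\vartheta)}$ over the roots of type $w$ on one curve with dual graph $\Gamma$.

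\begin{lemma}\label{lem:mean}
This mean is $2^{h^1(\Gamma)-g}$ if all weights are odd, and $0$ otherwise. Consequently
\begin{equation}\label{eq:Chiodo}
C^\vartheta_g(c_1,\dots,c_n)=\frac{r^{2g-1}}{2^g}\sum_{\Gamma,\ w\ \mathrm{odd}}\frac{s^{-h^1(\Gamma)}}{|\Aut\Gamma|}\,\iota_{\Gamma*}\Phi_{\Gamma,w}.
\end{equation}
\end{lemma}

\begin{proof}
Let $C$ be the coarse curve, and $C'$ its normalisation at the nodes of odd weight. These are the nodes whose stabiliser acts non-trivially on $\vartheta$, so all sections vanish there. Thus $H^0(\vartheta)=H^0(C',\vartheta')$, where the induced line bundle $\vartheta'$ is a square root of $\omega_{C'}$. The roots of type $w$ form a torsor under $\Pic(C)[r]$, and the map $\Pic(C)[r]\to\Pic(C')[2]$, $N\mapsto N^s|_{C'}$, is onto. So $\vartheta'$ is equidistributed among the square roots of $\omega_{C'}$.

If all weights are odd, $C'$ is smooth. A connected smooth curve of genus $\gamma$ has $2^{\gamma-1}(2^\gamma+1)$ even and $2^{\gamma-1}(2^\gamma-1)$ odd theta characteristics \cite{Mum71}. The mean is then $\prod_v2^{-g(v)}=2^{h^1(\Gamma)-g}$.

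Otherwise, normalise one node of $C'$, with branches $p,q$, and let $\tilde\vartheta$ be the pullback of $\vartheta'$. Its square is $\omega(p+q)$, so Riemann--Roch and Serre duality give $h^0(\tilde\vartheta)-h^0(\tilde\vartheta(-p-q))=1$. Take a section $f$ not vanishing at both $p$ and $q$. The residue theorem for $f^2$ gives $f(p)=\pm f(q)$ in the fibre of $\vartheta'$ at the node. Hence changing the sign of the gluing there changes $h^0$ by one. This is an involution on the square roots, so the mean is zero.
\end{proof}

\subsection{Laplace transforms on the spectral curve}

Put $\xi_c=z^c/(1-rz^r)$. In the next lemma, $\sum_c$ runs over odd $c$ with $0<c<r$. We fix the sign of $\zeta$ by $\zeta\sim rz^r-1$.

\begin{lemma}\label{lem:Laplace}
The data of Theorem~\ref{thm:Eynard} are $t_j=a_j/r$, $\tau_{j,m}=\tau_m$, and
\[
\Lambda_j(z,u)=2\sum_ca_j^c\,R_c(u)\Bigl(1-\frac urD\Bigr)^{-1}d\xi_{r-c}(z),\qquad
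E_{ij}(u,v)=2\sum_ca_i^ca_j^{r-c}\,\frac{1-R_c(u)R_{r-c}(v)}{u+v}.
\]
\end{lemma}

\begin{proof}
With $t=rz^r$ we have $z=a_jt^{1/r}$ and $\zeta^2/2=t-1-\log t$. Euler's integral and Stirling's series give
\[
\Lap_j^u\Bigl[z^c\frac{dz}z\Bigr]
\sim\frac{a_j^c}r\int_0^\infty\frac{e^{(1-t+\log t)/u}}{\sqrt{2\pi u}}\,t^{c/r}\frac{dt}t
=\frac{a_j^c}r\,\frac{e^{1/u}u^{1/u+c/r}}{\sqrt{2\pi u}}\,\Gamma\Bigl(\frac1u+\frac cr\Bigr)
\sim\frac{a_j^c}rR_c(u).
\]
The case $c=1$ gives $t_j$ and $\tau_{j,m}$. Since $d\xi_c=D(z^cdz/z)$, equation \eqref{eq:parts} gives $\Lap_j^u[d\xi_c]=-a_j^cR_c(u)/u$.

Next, direct differentiation shows that
\[
(D_1+D_2)\log(z_1-z_2)=\xi_0(z_1)\xi_0(z_2)+r\sum_{k=1}^{r-1}\xi_{r-k}(z_1)\xi_k(z_2).
\]
Subtract the same identity at $-z_2$ and apply $d_1d_2$. This yields
\begin{equation}\label{eq:DB}
(D_1+D_2)\hat B=2r\sum_cd\xi_{r-c}(z_1)\,d\xi_c(z_2).
\end{equation}
Transforming \eqref{eq:DB} in the second variable gives $\Lambda_j$. In the same way $(D_1+D_2)\frac{d\zeta_1d\zeta_2}{(\zeta_1-\zeta_2)^2}=r\,d(1/\zeta_1)\,d(1/\zeta_2)$, so transforming in both variables gives
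\[
(u+v)E_{ij}(u,v)=\delta_{ij}-2\sum_ca_i^ca_j^{r-c}R_c(u)R_{r-c}(v).
\]
Finally, $\delta_{ij}=2\sum_ca_i^ca_j^{r-c}$ for $0\le i,j<s$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:ELSV}]
Put $\chi=2g-2+n$, substitute Lemma~\ref{lem:Laplace} into Theorem~\ref{thm:Eynard}, and expand the sums over $c$. Each half-edge gets an odd label $w(h)$, with $w(h)+w(h')=r$ on edges. Call the labels of the leaves $c_i$, and their sum $|c|$. For a graph with $N$ edges, the integrand is $\Phi_{\Gamma,w}\prod_i(1-\psi_iD_i/r)^{-1}d\xi_{r-c_i}(z_i)$ times the number
\[
2^{n+N}r^{2\chi}\prod_v\sum_{j=0}^{s-1}a_j^{m(v)},\qquad m(v)=\sum_{h\in v}w(h)-\chi(v).
\]
Each $m(v)$ is even, so the sum over $j$ equals $s\,r^{-m(v)/r}$ if $r$ divides $m(v)$, and zero otherwise. Thus exactly the odd weightings survive. As $\sum_vm(v)=rN+|c|-\chi$, the number is then $2^ns^{1-h^1(\Gamma)}r^{2\chi+(\chi-|c|)/r}$. Comparing with \eqref{eq:Chiodo} and using Lemma~\ref{lem:half}, we find
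\[
\omega_{g,n}=\sum_{c_1,\dots,c_n}r^{\chi+n+(\chi-|c|)/r}\int_{\M_{g,n}}C^\vartheta_g(c_1,\dots,c_n)
\prod_{i=1}^n\Bigl(1-\frac{\psi_i}rD_i\Bigr)^{-1}d\xi_{r-c_i}(z_i).
\]
By \eqref{eq:Lagrange}, $\xi_{r-c}=\sum\frac{\mu^{[\mu]}}{[\mu]!}X^\mu$, summed over $\mu>0$ with $\mu\equiv-c\pmod r$. Also $DX^\mu=\mu X^\mu$ and $n+(\chi-|c|)/r=b-\sum_i[\mu_i]$. So the coefficient of $\prod_id(X_i^{\mu_i})$ in $\omega_{g,n}$ is the right side of \eqref{eq:main:ELSV}. This proves the equivalence, and Theorem~\ref{thm:TR} gives the formula.
\end{proof}

\end{document}
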